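\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\renewcommand{\subsection}[1]{\paragraph{#1.}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hspace*{\fill}\rule{6pt}{6pt}\smallskip}
\newcommand{\R}{\mathbf{R}}

\title{A Short Proof of the Skip Quadtree Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The skip quadtree of Eppstein, Goodrich, and Sun stores $n$ points of
$\R^d$, for constant $d$, in linear space. It supports point location,
insertion, and deletion in $O(\log n)$ time, and it answers approximate range
queries. We give a short, self-contained proof of its time bounds, for both
the randomized and the deterministic version. The search and update bounds
follow from one observation about nested squares, and no order-maintenance
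structure is needed. A range query becomes at most $2^d$ searches followed by
an ordinary traversal of the bottom level.
\end{abstract}

\section{Introduction}
A compressed quadtree has linear size and well-shaped regions, but its height
can be linear in the number of points. Eppstein, Goodrich, and
Sun~\cite{egs05} overcame this by stacking the compressed quadtrees of sparser
and sparser subsets, as a skip list stacks sorted lists. They showed that the
resulting \emph{skip quadtree} uses $O(n)$ space, performs point location and
updates in $O(\log n)$ time, and answers approximate range queries with $k$
reported points in $O(\epsilon^{1-d}\log n+k)$ time. The bounds hold in
expectation when the subsets are random, and in the worst case when they are
the levels of a deterministic skip list. Our aim is to prove this theorem as
simply as possible.

\subsection{Related Previous Work}
The closest earlier work falls into four groups.
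\begin{itemize}
\item
\emph{skip quadtrees}~\cite{egs05,egs08}:
the proof in~\cite{egs05} bounds the probability of each possible search
length and estimates the resulting series. Its deterministic version keeps a
binarized quadtree in the worst-case order-maintenance structure of Dietz and
Sleator~\cite{ds87}. Its range queries follow and recolor ``critical
squares'' through every level. Deterministic updates and non-spherical ranges
are deferred to a full version. The journal version~\cite{egs08}, as
summarized in~\cite{bchr26}, has high-probability bounds and range query time
$O(\log n+\epsilon^{1-d}+k)$.
\item
\emph{sampling arguments}:
Pugh~\cite{p90} analyzes skip lists by reading the search path backwards. The
idea of charging each node of a path to a point that branches off it appears
in~\cite{egs05} and, for tries, in~\cite{aeg05}. Har-Peled~\cite{h09} applies
backwards analysis to a related construction, which does not support
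deletions.
\item
\emph{Z-order methods}~\cite{g82,bet93,c02,h11}:
two points can be compared in the leaf order of a quadtree in constant time.
A balanced search tree over this order gives a short route to logarithmic
point location and updates in a compressed quadtree~\cite[Chapter~2]{h11}.
That is a different data structure, so it does not prove the bounds for skip
quadtrees, but we borrow its comparison.
\item
\emph{other balanced subdivisions}:
Arya and Mount~\cite{am00} analyze approximate range searching by counting
the cells of each size near the boundary of the range, as we will. Mount and
Park~\cite{mp10} give a randomized dynamic structure for this problem. De
Berg \textit{et al.}~\cite{bchr26} maintain a modified quadtree on a real RAM
without floor or bit operations.
\end{itemize}

\subsection{Our Results}
We prove all the skip quadtree bounds stated above
(Theorems~\ref{thm:rand}, \ref{thm:det}, and~\ref{thm:range}). This includes
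the two deferred parts, and we obtain the better range query time
$O(\log n+\epsilon^{1-d}+k)$. The bounds are known; the contribution is the
proof, which is simpler in three ways.

First, the squares around a query cut space into rings, and a search within
one level is confined below the second ring that contains a point of the next
level. Thus the randomized bound is the waiting time for two heads, and the
deterministic bound is the pigeonhole principle. Second, the binarized tree
and the order-maintenance structure disappear. Third, so do the critical
squares: a range query uses the upper levels only for $2^d$ searches, and
counting the diagonals of a grid handles all convex ranges at once.

Our detailed comparison is with~\cite{egs05}. As we recall it, the later
version~\cite{egs08} also promotes a point by climbing the tree, and also
bounds the deterministic search by counting consecutive list elements. We
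claim neither idea. Starting a query from a few cells of its own size, and
counting boundary cells along lines of a grid, are standard devices as well.

\section{Preliminaries}

\subsection{Notational Conventions}
The dimension $d\ge 2$ is fixed, and hidden constants depend on it. After
scaling, all data points lie in the root square $U=[0,1)^d$. As
in~\cite{egs05}, we speak of squares and quarters in every dimension: the
\emph{squares} are $U$ and the half-open cubes obtained from it by repeatedly
cutting a square into its $2^d$ \emph{quarters}. A \emph{cell} is a square or
a single point of $U$. Any two cells are nested or disjoint. In asymptotic
bounds we assume $n\ge2$.

\subsection{The Computational Model}
We use the model of~\cite{egs05}, which has constant-time arithmetic, floor,
and most-significant-bit operations. What we need is that each of the
following takes $O(1)$ time:
\begin{itemize}
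\item testing whether a square strictly contains a cell, and if so finding
the quarter that contains it;
\item finding the smallest square that contains two disjoint cells;
\item for range queries only, rounding a length up to a power of two, and
finding the square of that side that contains a given point.
\end{itemize}
These operations go beyond the plain real RAM~\cite{bchr26}, about which we
claim nothing.

\subsection{The Compressed Quadtree}
Let $S\subset U$ be finite. The nodes of the \emph{compressed quadtree}
$Q(S)$ are the root $U$, the points of $S$, and the squares that have points
of $S$ in at least two quarters. The parent of a node is the smallest node
strictly containing it, and pointers run both ways. Every square node other
than $U$ has at least two children, so the tree has size $O(|S|+1)$. We use
the following property.
\begin{quote}
$(*)$\quad If a quarter of a square node meets $S$, then exactly one child
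lies in that quarter, and this child contains all the points of $S$ in the
quarter.
\end{quote}
Indeed, the smallest cell containing those points is a node. Any other node
in the quarter is the smallest cell containing some of them, and so lies
inside it.

For a cell $c\ne U$, let $p(c,S)$ be the smallest node of $Q(S)$ strictly
containing $c$. To \emph{search} for $c$ is to find this node. When $c$ is a
point, this is point location.

Given $p(x,S)$, a new point $x$ can be inserted in $O(1)$ time. If its
quarter of $p(x,S)$ has no child, attach $x$ there. If the quarter has a
child $u$, add the smallest square containing $u$ and $x$, with these two as
its children. Deletion of a leaf is the reverse: remove it, and splice out
its parent if the parent is not $U$ and has only one child left.

Now let $T\subseteq S$, so that every node of $Q(T)$ is a node of $Q(S)$. Fix
a cell $c\neq U$, and let
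\[
p_1\subset p_2\subset\cdots\subset p_m=U
\]
be the nodes of $Q(S)$ that strictly contain $c$. Put $p_0=c$, and call the
disjoint sets $A_j=p_j\setminus p_{j-1}$, for $1\le j\le m$, the \emph{rings}
around $c$. The square $p(c,T)$ equals $p_t$ for some $t\ge 1$, and we write
$t(c,S,T)$ for this index. It will measure the work done on one level.

\begin{lemma}\label{lem:rings}
Every ring $A_j$ with $j<m$ meets $S$. If two of the rings
$A_1,\dots,A_j$ meet $T$, then $t(c,S,T)\le j$.
\end{lemma}

\begin{proof}
For $j<m$, the square $p_j$ has points of $S$ in two quarters, and $p_{j-1}$
lies within one quarter. This proves the first claim. For the second, take
$y\in A_a\cap T$ and $z\in A_b\cap T$ with $1\le a<b\le j$. The child
$p_{b-1}$ of $p_b$ contains $y$ but not $z$. By $(*)$, the points $y$ and $z$
lie in different quarters of $p_b$, so $p_b$ is a node of $Q(T)$.
\end{proof}

\section{The Randomized Skip Quadtree}\label{sec:rand}

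\subsection{Definition}
A \emph{skip quadtree} for a set $S$ of $n$ points is given by sets
$S=S_0\supseteq S_1\supseteq\cdots\supseteq S_h$, where $S_h$ is the first
empty one. Level $i$ stores $Q_i=Q(S_i)$, and each node of $Q_{i+1}$ is
linked in both directions with its copy in $Q_i$. We add or drop an empty top
level whenever $h$ changes.

In the \emph{randomized} version, each point of $S_i$ enters $S_{i+1}$
independently with probability $1/2$. As usual, the sequence of operations
does not depend on the coins.

\subsection{Search, Insertion, and Deletion}
We use three operations, which work however the sets $S_i$ are chosen. Write
$t_i(c)=t(c,S_i,S_{i+1})$.
\begin{itemize}
\item
\emph{Search for a cell $c$.}
Start at the root of $Q_h$. Having found $p(c,S_{i+1})$, move to its copy in
$Q_i$, and descend as long as some child strictly contains $c$. This visits
$t_i(c)$ nodes of $Q_i$ and ends at $p(c,S_i)$. The total time is
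$O(1+\sum_{i<h}t_i(c))$.
\item
\emph{Promote a point $x\in S_i\setminus S_{i+1}$.}
Climb from the leaf $x$ of $Q_i$ to the first square that has a copy in
$Q_{i+1}$. That copy is $p(x,S_{i+1})$, so we can insert $x$ there and link
the two leaves. If the insertion creates a square, that square is a node of
$Q_i$ between $x$ and $p(x,S_{i+1})$. We therefore passed it during the
climb, and can link it too. The time is $O(t_i(x))$, measured before the
promotion.
\item
\emph{Demote a point $x\in S_i\setminus S_{i+1}$.}
Delete the leaf $x$ from $Q_i$, and clear the links to the removed nodes.
None of them has a copy in $Q_{i+1}$, because
$S_{i+1}\subseteq S_i\setminus\{x\}$. The time is $O(1)$.
\end{itemize}
To insert $x$ in the randomized version, search for it, add it to $Q_0$, and
promote it until a coin shows tails. To delete $x$, search for it, follow the
links to its highest copy, and demote it until it has left $Q_0$.

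\begin{lemma}\label{lem:rand}
If each point of $S\setminus c$ belongs to $T$ independently with probability
$1/2$, then the expected value of $t(c,S,T)$ is at most $4$.
\end{lemma}

\begin{proof}
Using Lemma~\ref{lem:rings}, pick a point of $S$ in each of
$A_1,\dots,A_{m-1}$. These points are distinct and lie outside $c$. Toss
their coins in order, continuing with dummy coins if they run out. By
Lemma~\ref{lem:rings} and the bound $t(c,S,T)\le m$, the index $t(c,S,T)$ is
at most the number of tosses needed for two heads. That number has mean $4$.
\end{proof}

\begin{theorem}\label{thm:rand}
A randomized skip quadtree on $n$ points has expected size $O(n)$, and
performs each search, insertion, and deletion in expected time $O(\log n)$.
\end{theorem}

\begin{proof}
The expected size of $S_i$ is $n/2^i$. This gives the space bound, and shows
that the expected value of $h$ is at most $\sum_i\min(1,n/2^i)=O(\log n)$.
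Conditioned on any nonempty $S_i$, the mean of $t_i(c)$ is at most $4$ by
Lemma~\ref{lem:rand}. Hence a search takes expected time $O(\log n)$.

An update of $x$ adds $O(1)$ promotions or demotions in expectation, and
their number depends only on the coins of $x$. Lemma~\ref{lem:rand} with
$c=x$ does not involve those coins, so each promotion takes expected time
$O(1)$.
\end{proof}

The time bounds also hold with high probability. Each level uses fresh coins,
so the work on $L$ levels is dominated, up to a constant factor, by the
waiting time for $2L$ heads. Since $h=O(\log n)$ with high probability, a
Chernoff bound applies.

\section{The Deterministic Skip Quadtree}\label{sec:det}
Fix an order of the $2^d$ quarters. A point $x$ precedes a point $y$ in
\emph{Z-order} if, in the smallest square containing both, the quarter of $x$
precedes the quarter of $y$. This is the left-to-right order of the leaves in
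any compressed quadtree containing $x$ and $y$. The points of a set that lie
in one cell are consecutive in this order. A comparison takes $O(1)$ time
directly from the definition, which is why we need no order-maintenance
structure.

Chain the leaves of each $Q_i$ into a doubly linked list in Z-order. The
points of $S_{i+1}$ cut the rest of the list for $S_i$ into $|S_{i+1}|+1$
runs, called the \emph{gaps} of level $i$. The \emph{deterministic} version
requires every gap of a nonempty level to have one, two, or three points. In
other words, the lists form a 1-2-3 skip list~\cite{mps92}. Then
$|S_i|\ge 2|S_{i+1}|+1$ for $i<h$, so $h\le\log_2(n+1)$ and the total size is
$O(n)$.

We use one standard fact about sorted lists. A point can be inserted into or
deleted from a 1-2-3 skip list in $O(\log n)$ worst-case time, using
$O(\log n)$ promotions and demotions, in such a way that no gap ever has more
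than four points. This is the rebalancing of a 2-3-4 tree; the appendix
recalls it for completeness.

\begin{lemma}\label{lem:det}
If every five consecutive points of $S$ in Z-order include a point of $T$,
then $t(c,S,T)\le 18$ for every cell $c\ne U$.
\end{lemma}

\begin{proof}
We may assume $m>18$. By Lemma~\ref{lem:rings}, each of the sets
$p_9\setminus p_0$ and $p_{18}\setminus p_9$ contains at least nine points of
$S$. Each is a difference of nested cells, so its points form at most two
runs in Z-order, and one run has at least five points. Thus both sets meet
$T$, and Lemma~\ref{lem:rings} gives $t(c,S,T)\le18$.
\end{proof}

\begin{theorem}\label{thm:det}
A deterministic skip quadtree on $n$ points has size $O(n)$, and performs
each search, insertion, and deletion in worst-case time $O(\log n)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:det}, a search spends $O(1)$ time on each of $O(\log n)$
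levels. For an update, run the skip list algorithm and copy each of its steps
in the quadtrees as it occurs. Adding a new point to $Q_0$ costs one search.
Every other change is a promotion or demotion, performed as in
Section~\ref{sec:rand}. No gap ever exceeds four points, so
Lemma~\ref{lem:det} applies at every step, and each of these $O(\log n)$
changes takes $O(1)$ time.
\end{proof}

\section{Approximate Range Queries}
A query consists of a convex set $R$, an axis-parallel cube of side $w>0$
containing $R$, and a tolerance $0<\epsilon\le1$. We assume that we can test
in $O(1)$ time whether a cell meets $R$, as we can for ranges of constant
description complexity. The answer must include every point of $S\cap R$, and
may include only points within distance $\epsilon w$ of $R$. Taking the
smallest enclosing cube makes $w$ at most the diameter of $R$. For the
spherical query $(v,r,\epsilon)$ of~\cite{egs05}, take $w=2r$ and tolerance
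$\epsilon/2$.

\subsection{Query Algorithm and Analysis}
Let $s$ be the power of two with $w\le s<2w$. If $s\ge1$, the root of $Q_0$
is the only \emph{starting node}. Otherwise the enclosing cube meets at most
$2^d$ squares of side $s$. For each such square $c$, search for $p(c,S)$ and
look at its child in the quarter containing $c$. If this child exists and
lies inside $c$, it contains all of $S\cap c$ by $(*)$, and we make it a
starting node. If not, the child is absent or disjoint from $c$, so $S\cap c$
is empty. Thus the starting nodes are disjoint, have side less than $2w$, and
cover $S\cap R$.

We now visit each starting node in $Q_0$. A visit to a node $u$ proceeds as
follows.
\begin{enumerate}
\item If $u$ misses $R$, do nothing.
\item Otherwise, if $u$ has diameter at most $\epsilon w$ (in particular, if
$u$ is a point), report all the points in its subtree.
\item Otherwise, \emph{open} $u$: visit each of its children.
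\end{enumerate}
No point of $S\cap R$ is discarded, and each reported point is within
distance $\epsilon w$ of $R$, so the answer is correct. For the running time
we count the squares on the boundary of $R$.

\begin{lemma}\label{lem:boundary}
For $\sigma<2w$, only $O((w/\sigma)^{d-1})$ squares of side $\sigma$ meet $R$
without being contained in $R$.
\end{lemma}

\begin{proof}
The squares of side $\sigma$ that meet $R$ lie in a cubical array with
$\ell=O(w/\sigma)$ squares along each edge. Suppose that $q$ meets $R$ and
contains a point $z\notin R$. By convexity there is a vector $a\ne0$ with
$a\cdot(y-z)\le0$ for all $y\in R$. Choose $e\in\{-1,1\}^d$ with
$a_i=|a_i|e_i$ for all $i$. Since squares are half-open, every point $y$ of a
translate $q+j\sigma e$, for an integer $j\ge1$, has $e_i(y_i-z_i)>0$ for all
$i$. Hence $a\cdot(y-z)>0$, and $y\notin R$.

So $q$ is the last square that meets $R$ along its diagonal in direction $e$.
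There are $2^d$ directions, and the array has at most $d\ell^{d-1}$ diagonals
in each, since every diagonal enters through one of $d$ facets.
\end{proof}

\begin{theorem}\label{thm:range}
A skip quadtree answers an approximate range query with $k$ reported points
in time $O(\log n+\epsilon^{1-d}+k)$, and hence in time
$O(\epsilon^{1-d}\log n+k)$. The bound holds in expectation for the
randomized version and in the worst case for the deterministic version.
\end{theorem}

\begin{proof}
The searches take $O(\log n)$ time by Theorem~\ref{thm:rand}
or~\ref{thm:det}. Every square node other than $U$ has at least two children,
so a family of disjoint subtrees with at most $k$ points in all has $O(k+1)$
nodes. This bounds the cost of step~2. It also bounds the number of opened
squares contained in $R$, because all their points are reported.

Every other opened square meets $R$ without being contained in it, and its
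side $\sigma$ is a power of two with $\epsilon w/\sqrt d<\sigma<2w$. Summing
Lemma~\ref{lem:boundary} over these $\sigma$ gives a geometric series, as
$d\ge2$, with total $O(\epsilon^{1-d})$. Finally, every visited node is a
starting node or one of the at most $2^d$ children of an opened square.
\end{proof}

\subsection{A Remark on Discarding the Upper Levels}
The query algorithm uses only $Q_0$ and the search operation. If one wants
just the bounds, and not the skip quadtree, a single predecessor search can
replace the upper levels. Give each cell an opening and a closing bracket.
Order the brackets of disjoint cells by Z-order, and nest those of nested
cells. Store the brackets of the square nodes of $Q_0$ in a balanced search
tree; an update changes at most two of them. Now find the last stored bracket
before the opening bracket of $c$. If it opens a node, that node is $p(c,S)$.
If it closes a node, the parent of that node is $p(c,S)$. This is the method
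of~\cite{h11} combined with the endpoint search used for longest prefix
matching~\cite{lsv99}.

\appendix
\section{Appendix}
We recall the updates of a 1-2-3 skip list used in Section~\ref{sec:det}. The
position of a point is found from the top down by scanning one gap per level.
A promoted point finds its place in the next list by scanning to the left end
of its own gap. Gaps will never exceed four points, so each scan takes $O(1)$
time.

To insert $x$, add it to the list for $S_0$. While some gap has four points,
promote the second of them. This splits the gap into gaps of one and two
points, and adds one point to a single gap of the next level.

To delete $x\notin S_1$, simply remove it. If $x\in S_1$, then its successor
$y$ in $S_0$ exists and is not in $S_1$. Promote $y$ to the highest level of
$x$, and then remove $x$ from all its levels, from the top down. Since $x$
and $y$ are adjacent, no gap gains more than one point along the way, and $y$
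ends up in the place of $x$ on every level above $0$. In both cases the net
effect on the gap sizes is that one gap of level $0$ loses a point.

It remains to repair an empty gap on a nonempty level $i$, when all other
gaps are legal. The gap is bounded by one or two points of $S_{i+1}$. One of
them is not in $S_{i+2}$, or else level $i+1$ would have an empty gap too.
Demote this point from level $i+1$. It joins the empty gap and its neighbor
into a gap of two to four points, and one gap of level $i+1$ loses a point.
If the new gap has four points, promote the second of them, which makes both
levels legal. Otherwise the only possible violation is an empty gap on level
$i+1$. We repair it in the same way, unless that level is now empty and
becomes the top.

Each update thus takes $O(1)$ steps per level, and $O(\log n)$ steps in all.

\end{document}
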